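\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A polynomial bound for finite groups with large Noether number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta(G)$ be the Noether number of a finite group $G$ in a characteristic not dividing $|G|$, and put $n(G)=|G|/\beta(G)$. Heged\H us, Mar\'oti and Pyber asked whether $G$ has a characteristic cyclic subgroup whose index is polynomial in $n(G)$. We prove that it has one of index at most $n(G)^{10}$, and at most $n(G)^{4+o(1)}$ as $n(G)\to\infty$. For solvable groups we find the best possible exponent, $\log 4/\log(4/3)$. The main step is the bound $\beta(A_d)\le (C\log d)^d$ for alternating groups. It is deduced from a general theorem: the orbits of a finite group $G$ of exponent $e$ are separated by invariants of degree at most $e|G|^{o(1)}$.
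\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $F$ be a field whose characteristic does not divide $|G|$. The \emph{Noether number} $\beta(G)$ is the least $d$ such that, for every finite dimensional $FG$-module $V$, the algebra $F[V]^G$ is generated in degrees at most $d$. It is unchanged by field extensions, so we take $F$ algebraically closed. The \emph{Noether index} of $G$ is $n(G)=|G|/\beta(G)$.

We have $n(G)\ge1$ by Noether \cite{No}, Fleischmann \cite{Fl} and Fogarty \cite{Fo}. Following work of Schmid \cite{Sch}, it was shown by Domokos and Heged\H us \cite{DH} and by Sezer \cite{Se} that $n(G)\ge4/3$ for non-cyclic $G$. Cziszter and Domokos \cite[Theorem 1.1]{CD14} proved that $n(G)>2$ unless $G$ has a cyclic subgroup of index at most $2$ or is one of $Z_3^2$, $Z_2^3$, $A_4$, $\mathrm{SL}(2,3)$.

Write $i(G)$ for the least index of a characteristic cyclic subgroup of $G$. Heged\H us, Mar\'oti and Pyber \cite[Theorem 1.1]{HMP} proved that
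\[
i(G)\le n(G)^{10\log_2k},
\]
where $k\ge2^{10}$ is any upper bound for the degrees of the alternating composition factors of $G$. For solvable groups they obtained $i(G)\le n(G)^{10}$. They left open whether a polynomial bound holds for all groups. Our main theorem answers this.

\begin{theorem}\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] We have $i(G)\le n(G)^{10}$.
\item[(b)] For every $\delta>0$ we have $i(G)\le K_\delta\, n(G)^{4+\delta}$, where $K_\delta$ depends only on $\delta$.
\item[(c)] If $G$ is solvable, then $i(G)\le n(G)^{c_0}$, where $c_0=\log4/\log(4/3)=4.818\ldots$
\end{enumerate}
\end{theorem}

Equality holds in (c) for $Z_2^2$. By (b), the inequality in (c) is also true for every non-solvable $G$ with $i(G)$ larger than an absolute constant. The groups $Z_p^2$ show that the number $4$ in (b) cannot be replaced by anything less than $2$. We do not close this gap.

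The obstacle in \cite{HMP} was the alternating groups. The estimate given there has the form $\beta(A_d)\le d!/c^d$, and it was asked whether one can save a fixed power of $d!$. In fact $\beta(A_d)=(d!)^{o(1)}$.

\begin{theorem}\label{alt}
There is an absolute constant $C$ with $\beta(A_d)\le(C\log d)^d$ for all $d\ge5$.
\end{theorem}

We also improve the bound $n(S)\ge|S|^{1/40}$ of \cite[Theorem 1.3]{HMP}, proved there for groups of Lie type and sporadic groups. Put $\omega(S)=\max\{2,|\Out(S)|\}$.

\begin{theorem}\label{simple}
Every non-Abelian finite simple group $S$ satisfies $n(S)^{10}\ge\omega(S)|S|$. Moreover, $n(S)\ge|S|^{1/4-o(1)}$ as $|S|\to\infty$.
\end{theorem}

Solvable subgroups of $A_d$ have only exponential order, so Theorem \ref{alt} cannot be reached by passing to them. We use instead the following result, which does not depend on the classification of finite simple groups.

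\begin{theorem}\label{orbit}
Let $G$ be a finite group of exponent $e$. Let $k\ge1$ and $L\ge\max\{2,e\}$ be integers with $|G|\le L^k$, and put $s=(k+1)^{k+1}L$. Then the following hold for every $FG$-module $V$.
\begin{enumerate}
\item[(a)] Every function on an orbit is the restriction of a polynomial of degree less than $s$.
\item[(b)] The homogeneous invariants of degrees $1,\dots,s$ have no common zero other than $0$.
\item[(c)] Any two orbits are separated by an invariant of degree at most $2s$.
\end{enumerate}
\end{theorem}

Taking $L=e\lceil|G|^{1/k}\rceil$ and letting $k$ grow slowly gives $s=e|G|^{o(1)}$.

\section{Generalized Noether numbers}

Let $I$ be the ideal of $F[V]$ generated by the homogeneous $G$-invariants of positive degree, and $I_s$ the ideal generated by those of degrees $1,\dots,s$. Let $\beta_k(G)$ be the least $d$ such that $F[V]_d\subseteq I^k$ for all $V$. This is the $k$th Noether number of Cziszter and Domokos; in particular $\beta_1(G)=\beta(G)$. See \cite{CD13} and \cite[Section 4]{CD19}. Induction on $k$ shows that
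\begin{equation}\label{eta}
\text{if }F[V]_\eta\subseteq I_s\text{ for all }V,\text{ then }\beta_k(G)\le(k-1)s+\eta .
\end{equation}
The next lemma will be used without further reference.

\begin{lemma}[{\cite[Sections 1.2 and 1.3]{CD14}}]
For $H\le G$ and $N\trianglelefteq G$ we have
\[
\beta_k(G)\le k\beta(G),\qquad \beta_k(G)\le\beta_{k|G:H|}(H),\qquad \beta_k(G)\le\beta_{\beta_k(G/N)}(N).
\]
Hence $n(G)\ge n(H)$ and $n(G)\ge n(N)\,n(G/N)$.
\end{lemma}

We also need the identity behind Benson's version of Fogarty's argument (see \cite[Section 1.3]{CD14}). Let a finite group $H$ act on a commutative ring containing elements $z_h$, $h\in H$. Expanding $\sum_g\prod_h(z_h-gh^{-1}z_h)=0$ gives
\begin{equation}\label{fogarty}
|H|\prod_{h\in H}z_h=\sum_{\emptyset\ne T\subseteq H}(-1)^{|T|+1}\Big(\prod_{h\notin T}z_h\Big)\sum_{g\in H}g\Big(\prod_{h\in T}h^{-1}z_h\Big).
\end{equation}

\begin{lemma}\label{abelian}
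Let $E=Z_p^a$ with $p$ prime.
\begin{enumerate}
\item[(a)] We have $\beta(E)=a(p-1)+1$. Hence $n(E)\ge|E|^{1/3}$ if $a\ge3$.
\item[(b)] We have $\beta_k(Z_u^2)=uk+u-1$ for every positive integer $u$.
\item[(c)] We have $\beta_k(E)\le p(k-1)+(p-1)(|E|-1)+1\le p(k+|E|)$. Hence, if $E\le G$, then $n(G)\ge|E|/\big(p(1+|E|^2/|G|)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Abelian groups $\beta_k$ is the $k$th Davenport constant \cite[Section 1.4]{CD14}. Thus (a) is due to Olson \cite{Ol} and (b) to Halter-Koch \cite{HK}. Among more than $(p-1)(|E|-1)$ characters of $E$, one is trivial or $p$ are equal. So (c) follows from \eqref{eta}.
\end{proof}

\section{Interpolation on orbits}

We start with a statement about arbitrary finite sets of points. For subsets of complete intersections, bounds of this kind were conjectured by Eisenbud, Green and Harris \cite{EGH}. A proof of their conjecture on Hilbert functions in characteristic $0$ has recently appeared \cite{OAI}. We need all characteristics and do not use that work. Our count of leading terms is the one underlying Trusiani's multipoint Okounkov bodies \cite{Tr}. For other uses of the Frobenius map in interpolation see \cite{MS} and \cite{HS}.

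\begin{proposition}\label{CB}
Let $X\subset F^n$ be a non-empty finite set and let $D\ge2$. Suppose that each point of $X$ is an isolated common zero of the polynomials of degree at most $D$ vanishing on $X$. Then every function on $X$ is the restriction of a polynomial of degree at most $(D-1)\log_D|X|$.
\end{proposition}

\begin{proof}
Let $\mathfrak a\subseteq F[t_1,\dots,t_n]$ be the ideal generated by these polynomials. The hypothesis is witnessed by finitely many relations $u_x\,(t_i-x_i)^M\in\mathfrak a$ with $u_x(x)\ne0$. In characteristic $0$, all these data lie in a finitely generated ring. We may reduce modulo a maximal ideal, keeping the points distinct and the $u_x(x)$ non-zero. The rank of an evaluation matrix cannot increase under reduction. So we may assume that $F$ has characteristic $p>0$.

Put $\sigma=(D-1)\log_D|X|$. The hypothesis passes to subsets. By induction on $|X|$, it suffices to find a polynomial of degree at most $\sigma$ which is non-zero at exactly one point of $X$.

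Give $\mathbb N^n$ the graded lexicographic order. Let $e_1,\dots,e_n$ be the unit vectors and $\one$ their sum. For $f\neq0$ let $\nu_x(f)$ be the least exponent of a monomial in $z$ occurring in $f(x+z)$. Say that $f$ has \emph{type} $(x,\alpha)$ if $\nu_x(f)=\alpha$ and $\nu_y(f)>\alpha$ for all $y\in X\setminus\{x\}$. Let $\tau_x(\alpha)$ be the least degree of a polynomial of this type. Taking products shows that $\tau_x$ is subadditive.

Let $\mathcal O$ be the product of the local rings of $F^n$ at the points of $X$. The space $\mathcal O/\mathfrak a\mathcal O$ is spanned by the polynomials of degree at most some $c$. Hence $\mathcal O/\mathfrak a^{j+1}\mathcal O$ is spanned by those of degree at most $Dj+c$. In this degree we can therefore prescribe the Taylor expansions up to order $j$ at all points of $X$. Thus $\tau_x(\alpha)\le D|\alpha|+c$.

It follows that $\hat\tau_x(\alpha)=\lim_m\tau_x(m\alpha)/m$ exists, is at most $\min\{\tau_x(\alpha),D|\alpha|\}$, and extends to a homogeneous convex function on $\mathbb Q_{\ge0}^n$. A supporting hyperplane at the interior point $\one$ gives a vector $a^x\in\mathbb R^n$ with
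\[
a^x\cdot\alpha\le\hat\tau_x(\alpha)\quad\text{for all }\alpha,\qquad a^x\cdot\one=\hat\tau_x(\one).
\]
We claim that
\begin{equation}\label{slopes}
1\le a_i^x\le D\qquad\text{for all }i.
\end{equation}
The upper bound is the case $\alpha=e_i$. For the lower bound, apply the $m$th Hasse derivative in the $i$th variable to a polynomial of type $(x,m\one)$. This operator sends $z^\gamma$ to $\binom{\gamma_i}{m}z^{\gamma-me_i}$, so the result has type $(x,m(\one-e_i))$. The degree drops by at least $m$. Hence $a^x\cdot(\one-e_i)\le\hat\tau_x(\one-e_i)\le a^x\cdot\one-1$, which proves \eqref{slopes}.

Next filter the polynomials of degree at most $T$ by $\min_{y\in X}\nu_y(f)$. The quotient at $\alpha$ embeds in $F^X$, by taking the coefficients of $z^\alpha$ at the points of $X$. Suppose that some $f$ in this step of the filtration has a non-zero coefficient at $x$. Multiply $f$ by a polynomial of degree at most $|X|$ which vanishes on $X\setminus\{x\}$ but not at $x$. The product has type $(x,\alpha)$, so $a^x\cdot\alpha\le T+|X|$. Therefore
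\[
\binom{T+n}{n}\le\sum_{x\in X}\#\{\alpha\in\mathbb N^n: a^x\cdot\alpha\le T+|X|\}.
\]
Letting $T\to\infty$ gives $1\le\sum_x(a_1^x\cdots a_n^x)^{-1}$. Fix $x$ with $a_1^x\cdots a_n^x\le|X|$. By concavity, $a-1\le(D-1)\log_Da$ for $1\le a\le D$. So \eqref{slopes} yields
\[
\hat\tau_x(\one)=\sum_i a_i^x\le n+\sigma .
\]

Now let $q$ be a large power of $p$. There is a polynomial $f$ of type $(x,(q-1)\one)$ and of degree at most $q(n+\sigma)+o(q)$. By Lucas' theorem, $\binom{b}{q-1}$ is divisible by $p$ unless $b\equiv-1\pmod q$. Hence the coefficient of $z^{(q-1)\one}$ in $f(t+z)$ equals $h(t)^q$ for some polynomial $h$. This $h$ vanishes on $X\setminus\{x\}$ and not at $x$. Its degree is an integer not exceeding $\sigma+o(1)$, so it is at most $\sigma$ for large $q$.
\end{proof}

To apply this to an orbit we have to remove the positive dimensional components of a base locus. We compare their Hilbert functions with their degrees, as in the zero estimates of transcendence theory; compare \cite{CP}.

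\begin{proof}[Proof of Theorem \ref{orbit}]
Let $X$ be an orbit. Let $Y_D\subseteq V$ be the common zero set of the polynomials of degree at most $D$ vanishing on $X$. It is $G$-stable. Let $r(D)$ be the largest dimension of a component of $Y_D$ meeting $X$; this is a non-increasing function of $D$. For $Z\subseteq V$ let $h_Z(D)$ be the dimension of the space of restrictions to $Z$ of the polynomials of degree at most $D$. Then
\begin{equation}\label{hilb}
h_Z(D)\le|X|\qquad\text{whenever }Z\subseteq Y_D .
\end{equation}
A variety $Z$ of dimension at least $k$ has $h_Z(kL)\ge\binom{kL+k}{k}>L^k$. So $r(kL)<k$.

We claim that if $D\ge kL$ and $r=r(D)\ge1$, then $r((k+1)D)<r$. Otherwise $Y_{(k+1)D}$ has a component of dimension $r$ meeting $X$. Let $Z$ be the union of its $G$-translates. All of these are components of $Y_D$.

First we show that
\begin{equation}\label{degree}
e^r\deg Z\ge|X|.
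\end{equation}
Let $\bar Z$ be the closure of $Z$ in $\mathbb P=\mathbb P(V\oplus F)$, and let $\pi\colon\mathbb P\to\mathbb P/G$ be the quotient map. Stabilizers act trivially on the fibres of $\mathcal O(e)$, and $|G|$ is invertible in $F$. By averaging local sections, $\mathcal O(e)=\pi^*M$ for a line bundle $M$, which is ample because $\pi$ is finite. By the projection formula, $e^r\deg Z$ is the degree of $\bar Z\to\pi(\bar Z)$ times the positive integer $M^r\cdot\pi(\bar Z)$. This degree is at least the size of a general orbit in $Z$. Orbit size is lower semicontinuous and $X\subseteq Z$, so \eqref{degree} follows.

A general affine subspace $\ell_1=\dots=\ell_r=0$ meets $Z$ transversally in $\deg Z$ smooth points, none lying on a component of $Y_D$ outside $Z$. Let $\Gamma$ consist of $\min\{\deg Z,|X|\}$ of these points. Proposition \ref{CB} applies to $\Gamma$. Since $\log_D|\Gamma|\le k$, there are polynomials $g_\gamma$, $\gamma\in\Gamma$, of degree less than $kD$ restricting to a basis of $F^\Gamma$. The $\ell_i$ are local coordinates on $Z$ at each point of $\Gamma$. Looking at terms of lowest order, we see that the products $g_\gamma\ell^\alpha$ with $|\alpha|\le rL$ are linearly independent on $Z$. As $rL\le D$, we get
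\[
h_Z((k+1)D)\ge|\Gamma|\binom{rL+r}{r}>|\Gamma|\,e^r\ge|X|.
\]
This contradicts \eqref{hilb} and proves the claim.

Thus $r(D)=0$ for $D=(k+1)^{k-1}kL$. Proposition \ref{CB} now gives interpolation on $X$ in degree less than $kD<s$. This is (a).

Let $v\in X$, and let $\chi$ be a polynomial of degree less than $s$ restricting on $X$ to the indicator function of $v$. For any polynomial $f$, the invariant $\sum_g g(f\chi)$ takes the value $|G_v|f(v)$ at $v$. For (b), take $f$ linear with $f(v)\ne0$ and pass to a homogeneous component. For (c), let $X'$ be another orbit. Take an affine function $\ell$ vanishing at $v$ and nowhere on $X'$, and use (a) to find $h$ equal to $1/\ell$ on $X'$. Then $f=1-\ell h$ vanishes on $X'$, has $f(v)=1$, and has degree at most $s$.
\end{proof}

\section{Direct powers and alternating groups}

Invariants cutting out the origin control the growth of $\beta_k$ in $k$; this was observed in \cite{CD13}. We need an explicit version which is uniform in the module. In positive characteristic polarization does not reduce the problem to one module, so we use exterior powers instead.

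\begin{proposition}\label{null}
Suppose that the conclusion of Theorem \ref{orbit}(b) holds for $G$ and an integer $s$. Then $\beta_k(G)\le(k-1)s+s|G|^4$ for all $k$.
\end{proposition}

\begin{proof}
Let $W=FG$, $n=|G|$ and $d=sn^4$. Let $J_j\subseteq W^{\otimes j}$ be spanned by the tensors $f\otimes u$, where $f\in(W^{\otimes i})^G$ with $1\le i\le s$, and by their images under permutations of the $j$ positions. We show that $J_d=W^{\otimes d}$. This suffices by \eqref{eta}. Indeed, linear forms $x_1,\dots,x_d$ on $V$ define equivariant maps $W\to V^*$ with $1\mapsto x_i$. Their product $W^{\otimes d}\to F[V]$ sends $J_d$ into $I_s$ and has $x_1\cdots x_d$ in its image.

Embed $\Lambda^rW$ in $W^{\otimes r}$ by antisymmetrization, without dividing by $r!$. For $1\le r\le n$ let $R$ be the homogeneous coordinate ring of the Grassmannian of $r$-dimensional subspaces of $W^*$. We use two facts, valid in every characteristic.
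\begin{enumerate}
\item[(i)] The ring $R$ is Cohen--Macaulay of dimension $r(n-r)+1\le n^2$, and its $a$-invariant is negative \cite{Ho,BH}.
\item[(ii)] The kernel of the surjection $(\Lambda^rW)^{\otimes j}\to R_j$ is spanned by the images of the maps $\Lambda^{r+t}W\otimes\Lambda^{r-t}W\to\Lambda^rW\otimes\Lambda^rW$, $1\le t\le r$, applied in two adjacent factors \cite[Section II.2]{ABW}. Each map is a comultiplication followed by a multiplication, so it is given by a signed sum of permutations of the positions.
\end{enumerate}

Let $Q_j$ be the image in $R_j$ of $J_{rj}\cap(\Lambda^rW)^{\otimes j}$. The $Q_j$ form an ideal. We claim that $Q_s$ has no zero on the Grassmannian. Let $v_1,\dots,v_r\in W^*$ be independent. By hypothesis and averaging, there is $f\in(W^{\otimes j})^G$ with $1\le j\le s$ and $f(v_1,\dots,v_1)\ne0$. Choose $u_2,\dots,u_r\in W$ with $v_a(u_b)=\delta_{ab}$. Apply the map $w\mapsto w\wedge u_2\wedge\dots\wedge u_r$ in each position of $f$. The result lies in $J_{rj}\cap(\Lambda^rW)^{\otimes j}$, and its value at $v_1\wedge\dots\wedge v_r$ is $f(v_1,\dots,v_1)$. The claim follows. So $Q_s$ contains a system of parameters of $R$, and (i) gives $Q_j=R_j$ for $j\ge sn^2$.

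For a partition $\mu$ of $d$ put $\Lambda^\mu=\bigotimes_i\Lambda^{\mu_i}W$. We prove $\Lambda^\mu\subseteq J_d$ by descending induction on $\sum\mu_i^2$. If a part exceeds $n$, then $\Lambda^\mu=0$. Otherwise some value $r$ occurs at least $sn^2$ times among the parts. By the previous paragraph and (ii), $\Lambda^\mu$ lies in the sum of $J_d$ and of permuted copies of spaces $\Lambda^{\mu'}$, where $\mu'$ arises by replacing two parts $r,r$ by $r+t,r-t$. These spaces lie in $J_d$ by induction. The case $\mu=(1^d)$ finishes the proof.
\end{proof}

The term $s|G|^4$ is large, but in a direct power it is paid only once.

\begin{corollary}\label{power}
If $s\ge2$ is as in Proposition \ref{null}, then $\beta(G^j)\le2s^j|G|^4$ for all $j\ge1$.
\end{corollary}

\begin{proof}
We have $\beta(G^j)\le\beta_{\beta(G^{j-1})}(G)\le s\beta(G^{j-1})+s|G|^4$ and $\beta(G)\le s|G|^4$. Hence $\beta(G^j)\le(s+\dots+s^j)|G|^4$.
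\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
The exponent of $A_m$ divides $\operatorname{lcm}(1,\dots,m)$, which is less than $3^m$ by \cite{Ha}. Apply Theorem \ref{orbit} with $L=3^m$ and $k=\lceil\log_3m\rceil$. For $m\ge100$ we have $k\geq5$ and $(k+1)^{k+1}\le(4/3)^{3^{k-1}}\le(4/3)^m$. So Corollary \ref{power} gives
\begin{equation}\label{Am}
\beta(A_m^j)\le2\cdot4^{mj}|A_m|^4\qquad(m\ge100).
\end{equation}
For large $d$ take $j=\lceil\log d\rceil$ and $m=\lfloor d/j\rfloor$. The index of $A_m^j$ in $A_d$ is at most $(2d)^jj^d$, and $|A_m|\le d^{\,d/\log d}=\exp(d)$. The theorem follows.
\end{proof}

\section{Affine groups}

In this section $G=\mathbb F_q\rtimes H$, where $H\le\mathbb F_q^\times$ has order $m\ge2$. The arguments develop the method of gapless monomials of \cite[Section 2]{CD14}, which was also used in \cite[Section 2]{HMP}.

By a \emph{monomial} we mean a product of linear forms, each an eigenvector for the normal subgroup $\mathbb F_q$. The characters of these forms are their \emph{weights}. We identify the character group with $\mathbb F_q$, so that $H$ acts on weights by multiplications. For a monomial $u$ let $Y_j(u)$ be the set of non-zero weights occurring at least $j$ times in $u$. The \emph{shape} of $u$ is $(|Y_1(u)|,|Y_2(u)|,\dots)$. Shapes are ordered lexicographically. The following is immediate.

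\begin{itemize}
\item[$(*)$] Let $Y=Y_j(u)$. Delete from $u$ some factors with weights in $Y$, leaving at least $j$ of each of these weights. Then insert new factors, at least one having a non-zero weight outside $Y$. The shape strictly increases.
\end{itemize}

\begin{lemma}\label{affine}
We have $\beta_k(G)\le3q(k-1)+3q^2$.
\end{lemma}

\begin{proof}
By \eqref{eta} it is enough to show that every monomial of degree $3q^2$ lies in $I_{3q}$. Let $u$ be a counterexample of largest shape. By \eqref{fogarty}, it has fewer than $m$ factors of weight $0$.

Suppose that $Y=Y_j(u)=Y_{j+c}(u)$ has size $y\ge1$, where $c=1+\lfloor2q/y\rfloor$. Let $H_0$ be the stabilizer of $Y$ in $H$. It acts semiregularly on $Y$. By Kneser's addition theorem \cite{Kn}, the $i$-fold sumset of $Y\cup\{0\}$ either is the additive group $\langle Y\rangle$ or has at least $(i+1)(y+1)/2$ elements. So each element of $\langle Y\rangle$ is a sum of at most $2q/y$ elements of $Y$. We can therefore extend a set of representatives of the $H_0$-orbits on $Y$, by at most $2q/y$ further terms from $Y$, to a sequence $B$ with sum $0$.

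The sequences $hB$, $h\in H_0$, together contain each weight at most $c$ times. Their total length is at most $y+2q\le3q$. Write $u=u'\prod_{h\in H_0}z_h$, where $z_h$ has weight sequence $hB$. Each weight in $Y$ still occurs at least $j$ times in $u'$. Apply \eqref{fogarty} for the group $H_0$. Each product $z=\prod_{h\in T}h^{-1}z_h$ is $\mathbb F_q$-invariant of degree at most $3q$, so
\[
\sum_{g\in H_0}gz\equiv-\sum_{g\in H\setminus H_0}gz\pmod{I_{3q}}.
\]
If $g\notin H_0$, then $gB$ has a term outside $Y$, since otherwise $gY=H_0\,gB\subseteq Y$. By $(*)$, the monomial $u$ is congruent to a linear combination, possibly empty, of monomials of larger shape. This is a contradiction.

So each $y\ge1$ occurs at most $1+2q/y$ times in the shape of $u$. Then $\deg u<m+\sum_{y=1}^{q-1}(y+2q)<3q^2$, a final contradiction.
\end{proof}

\begin{lemma}\label{prime}
If $q=p$ is prime, then $\beta(G)\le p(\sqrt m+7/2)$ and $\beta(G)\le pm^{3/4}$.
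\end{lemma}

\begin{proof}
Put $l=\lceil\sqrt p\,\rceil$. For a suitable $V$ there is a monomial of degree $\beta(G)-1$ outside $I$. Choose one of the form $z_1\cdots z_ku$, where the $z_i$ are $\mathbb F_p$-invariant monomials of degrees between $1$ and $l$, with $k$ as large as possible. By \eqref{fogarty} we have $k<m$. We show that $\deg u\le5p/2-1$. We may assume that $u=u_0u_1$ with $\deg u_0=p-1$. Among all such choices take one for which $u_1$ has the largest shape, and write $Y_j=Y_j(u_1)$.

By the choice of $k$, the weight sequence of $u$ has no non-empty zero-sum subsequence of length at most $l$. Such a subsequence exists in any sequence over $\mathbb F_p$ of length at least $p$ with all multiplicities at most $l$ \cite[Lemma 2.10]{CD14}. Hence $|Y_1|+\dots+|Y_l|\le p-1$, and $|Y_l|<\sqrt p$.

Suppose that $Y=Y_j=Y_{j+1}\ne\emptyset$ for some $j\ge l$. The sum of the elements of $Y$ is non-zero, so no $h\ne1$ stabilizes $Y$. Take a divisor of $u_1$ with weight sequence $Y$. By the Cauchy--Davenport theorem we can multiply it by a divisor of $u_0$ to obtain an $\mathbb F_p$-invariant $z$. Now $z\equiv-\sum_{h\ne1}hz\pmod I$, and $(*)$ contradicts the choice of $u_1$. Thus the sizes $|Y_j|$, $j\ge l$, strictly decrease until they reach $0$, and $\deg u_1\le p-1+p/2$, as required. Consequently
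\[
\beta(G)\le(m-1)l+5p/2\le p(\sqrt m+7/2).
\]

This gives the second inequality for $m\ge17$. For $3\le m\le16$ we have $n(G)>2\ge m^{1/4}$ by \cite[Theorem 1.1]{CD14}. For $m=2$ we have $n(G)\ge4/3>2^{1/4}$.
\end{proof}

\section{Solvable groups}

We treat two choices of parameters together:
\begin{enumerate}
\item[(I)] $\epsilon=1/c_0$ and $K=1$;
\item[(II)] $0<\epsilon<1/4$, and $K\geq1$ is sufficiently large in terms of $\epsilon$.
\end{enumerate}

\begin{lemma}\label{step}
Let $A=Z_p^a$ with $a\ge2$, and let $t\le|A|$ be a positive integer. If $b\ge Kt$ is a real number and $k\le b$, then $\beta_k(A)\le b|A|\,(t|A|)^{-\epsilon}$.
\end{lemma}

\begin{proof}
Since $\beta_k(A)\le k\beta(A)$, the claim holds whenever
\begin{equation}\label{easy}
n(A)\ge(t|A|)^\epsilon .
\end{equation}
We have $n(A)\ge|A|^{1/2}/\log_2|A|$. So in case (II) only finitely many $A$ can fail \eqref{easy}. For these, Lemma \ref{abelian}(c) gives $\beta_k(A)\le pb(1+|A|/K)$. This suffices for large $K$, because $p<|A|^{1-2\epsilon}$.

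In case (I) we have $1-\epsilon=\log_43$ and $1-2\epsilon=\log_2(3/2)$. If $a\ge3$ and $|A|\ne8,27$, then $a(p-1)+1\le|A|^{1-2\epsilon}$, which gives \eqref{easy}. If $|A|$ is $8$ or $27$, then $n(A)$ is $2$ or $27/7$, and \eqref{easy} holds for $t<|A|/2$.

In the remaining cases Lemma \ref{abelian} gives $\beta_k(A)\le pk+\gamma\le b(pt+\gamma)/t$, where $\gamma=p-1$, $6$, $50$ for $|A|=p^2$, $8$, $27$ respectively. We need $pt+\gamma\le(t|A|)^{\log_43}$. By concavity it is enough to check the ends of the range of $t$. For $|A|=p^2$ these are the inequalities
\[
2p-1\le p^{\log_23},\qquad p^3+p-1\le p^{\log_29}.
\]
Both hold, with equality for $p=2$. For $|A|=8$ and $t=4,8$ they read $14\le15.5\ldots$ and $22\le27$. For $|A|=27$ and $t=14,27$ they read $92\le110.3\ldots$ and $131\le185.6\ldots$
\end{proof}

\begin{theorem}\label{solvable}
In both cases, every finite solvable group $G$ satisfies $\beta(G)\le K|G|\,i(G)^{-\epsilon}$.
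\end{theorem}

\begin{proof}
We use induction on $|G|$ and may assume $G\neq1$. Let $A\ne1$ be a characteristic elementary Abelian $p$-subgroup, chosen non-cyclic if there is such a subgroup for any prime. Let $L/A$ be a characteristic cyclic subgroup of $G/A$ of index $i(G/A)$. Write $L=A\langle c\rangle$, and let $m$ be the order of the automorphism of $A$ induced by $c$. Then $Z=C_L(A)=A\langle c^m\rangle$ is Abelian, and both $L$ and $Z$ are characteristic in $G$.

Suppose first that $A$ is non-cyclic. We find a characteristic cyclic subgroup $C$ of $L$ such that $t=|L:AC|$ is at most $|A|$. The subalgebra of $\operatorname{End}(A)$ generated by $c$ has at most $|A|$ elements, so $m\le|A|$. If $C_A(c)=1$, take $C=Z(L)$. It embeds in $L/A$ and contains $c^m$, so it is cyclic and $t\le m$. If $C_A(c)\ne1$, a fixed vector gives a homomorphism from this subalgebra onto $\mathbb F_p$ which sends all powers of $c$ to $1$. So $m\le|A|/p$. In this case take $C=Z^p=\langle c^{mp}\rangle$; then $t\le mp\le|A|$.

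Now $i(G)\le t|A|\,i(G/A)$. By induction $\beta(G/A)\le b$, where
\[
b=K|G/A|\,i(G/A)^{-\epsilon}\ge K|L/A|\ge Kt .
\]
Lemma \ref{step} gives $\beta(G)\le\beta_{\beta(G/A)}(A)\le b|A|(t|A|)^{-\epsilon}\le K|G|\,i(G)^{-\epsilon}$.

Suppose next that $|A|=p$. By the choice of $A$, every characteristic Abelian subgroup of $G$ is cyclic. If $m=1$, then $L$ is cyclic. So $i(G)\le i(G/A)$, and we conclude by induction and $\beta(G)\le p\beta(G/A)$.

Let $m>1$. Then $L=A\rtimes\langle c\rangle$. All elements of $Ac$ are conjugate under $A$, hence so are all complements to $A$ in $L$. By the Frattini argument $G=A\rtimes M$, where $M=N_G(\langle c\rangle)$. The subgroup $N=C_M(A)$ is characteristic in $G$, since automorphisms of $G$ send $M$ to its $A$-conjugates. Moreover, $G/N$ is an affine group as in Lemma \ref{prime}, of order $pm'$ say. Let $C$ be a characteristic cyclic subgroup of $N$ of index $i(N)$. Then $A\times C$ is characteristic in $G$ and Abelian, hence cyclic. So $i(G)\le m'\,i(N)$. By induction and Lemma \ref{prime},
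\[
\beta(G)\le\beta(N)\beta(G/N)\le K|N|\,i(N)^{-\epsilon}\cdot p\,(m')^{3/4}\le K|G|\,i(G)^{-\epsilon}.\qedhere
\]
\end{proof}

\section{Finite simple groups}

In this section we prove Theorem \ref{simple}. We call its two assertions the \emph{explicit} and the \emph{asymptotic} bound, and write $\omega=\omega(S)$. Orders, outer automorphism groups and subgroups are taken from \cite{Atlas} and \cite{GLS}. By \cite[Lemma 4.1]{HMP} we have $n(S)>2.7$. So the explicit bound holds if
\begin{equation}\label{small}
\omega|S|\le20000 .
\end{equation}

\subsection{Alternating groups}
Let $S=A_d$. The asymptotic bound follows from Theorem \ref{alt}. For $d\le7$ we have \eqref{small}. For $d\geq8$ we need $n(S)^{10}\ge d!$.

Let $8\le d\le999$ and $j=\lfloor d/4\rfloor$. The subgroup $A_4^j$ is an extension of $Z_2^{2j}$ by $Z_3^j$, so $n(S)\ge12^j/(2j+1)^2$. We have $12^{10j}\ge(2j+1)^{20}(4j+3)!$ for $2\le j\le249$: the quotient of the two sides first increases and then decreases, and it exceeds $1$ at both ends.

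Let $d\ge1000$ and $m=\lfloor d/10\rfloor$. By \eqref{Am} with $j=10$,
\[
\log n(S)\ge6\log(m!/2)-10m\log4-\log2\ge m(6\log m-20).
\]
For $m\ge100$ this is at least $1.01\,m\log(10.1\,m)\ge\frac1{10}\log d!$.

\subsection{Groups of Lie type}
First let $S$ be neither a Suzuki group nor a Ree group. Let the root system of the ambient algebraic group have rank $r$, Coxeter number $h$ and $N=rh/2$ positive roots. A Sylow subgroup $U$ in the defining characteristic $p$ has order $q^N$, where $q=p^f$. We have
\[
|S|\le q^{2N+r},\qquad \omega|S|\le2fq^{2N+r},
\]
except that $2f$ is replaced by $6f$ for the root system $D_4$. By the commutator relations, $U$ has a normal series with $\lambda=\lceil\log_2h\rceil$ elementary Abelian factors. Their orders are $q^{N_i}$, $0\le i<\lambda$, where $N_i$ counts the roots with height in $[2^i,2^{i+1})$. Hence
\begin{equation}\label{layers}
n(U)\ge\prod_i\frac{q^{N_i}}{N_if(p-1)+1}\ge q^{N-\lambda}N^{-\lambda}=q^{N-\lambda}|S|^{-o(1)}.
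\end{equation}

\emph{The case $r\ge3$.} Here $r(h-1)\ge4\lambda$, that is, $N-\lambda\ge(2N+r)/4$. This gives the asymptotic bound. All $N_i$ except possibly the last are at least $3$, so $n(U)\ge q^{(N-2)/3}$ by Lemma \ref{abelian}(a). As $2f\le q$, the explicit bound follows if $4N\ge3r+23$, or $4N\ge3r+29$ in the case of $D_4$. This holds unless the root system is $A_3$. There $N_0=N_1=3$, so $n(U)^{10}\ge q^{20}\geq\omega|S|$.

\emph{The case $r=2$.} In view of the exceptional isomorphisms we may assume $q\ge3$. For $A_2(q)$ and ${}^2A_2(q)$ we have $n(S)\ge0.98\,q$. For $f\ge2$ this follows from \eqref{layers} with $(N_0,N_1)=(2,1)$. For $f=1$ it follows from Lemma \ref{abelian}(c) with $E=Z_p^2$. Thus $n(S)^{10}\ge0.8\,q^{10}\ge2fq^8$. For $B_2(q)$ and $G_2(q)$ every $N_i$ equals $2$, and $\lambda$ is $2$ and $3$ respectively. The explicit bound follows in both cases from \eqref{layers} and the inequality $q^3/(2q-1)^2\ge(2f)^{1/10}$, valid for $q\ge3$.

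We turn to the asymptotic bound. Let $B$ be a Borel subgroup containing $U$. For $A_2(q)$, $B_2(q)$ and $G_2(q)$ the torus $B/U$ contains $Z_u^2$ with $u\ge(q-1)/3$, so $n(B)\ge n(U)(q-1)/6$. The values of $N-\lambda+1$ are $2,3,4$, and those of $2N+r$ are $8,10,14$. This is enough. For ${}^2A_2(q)$ we have $|S:B|=q^3+1$ and $|Z(U)|=q$, and $B/Z(U)$ is an affine group over $\mathbb F_{q^2}$. Lemma \ref{affine} gives
\[
\beta(S)\le q\,\beta_{q^3+1}(B/Z(U))\le6q^6,
\]
so $n(S)\ge q^2/24$.

\emph{The case $S=\PSL(2,q)$.} A Borel subgroup is an affine group of index $q+1$. Lemma \ref{affine} gives $\beta(S)\le6q^2$, which proves the asymptotic bound. Since $\omega|S|\le fq^3$, it also proves the explicit bound for $q\ge32$. For $q\le23$ we have \eqref{small}. For $q=27$ we use $n(Z_3^3)=27/7$. For $q=25,29,31$ we have $\omega|S|\le31200<2.9^{10}$, and $S$ has a subgroup $A_4$ of index $k\geq650$. This implies $n(S)\ge6k/(2k+1)>2.9$; see the proof of \cite[Lemma 4.1]{HMP}.

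\emph{Suzuki and Ree groups.} Leaving the Tits group to the next subsection, we may assume that the field has order $q=p^f$ with $f\ge3$ and $p\le3$. Then $|S|<|U|^{5/2}$ and $\omega=f$. The group $U$ has a normal series with at most $12$ factors, each elementary Abelian of order $q$. By Lemma \ref{abelian}(a) we have $n(U)\ge|U|^{1/3}$ and $n(U)\ge|U|^{1-o(1)}$. Both bounds follow.

\subsection{Sporadic groups and the Tits group}
The group $M_{11}$ satisfies \eqref{small}. The Baby Monster and the Monster have sections $Z_2^{22}$ and $Z_2^{24}$ respectively, and Lemma \ref{abelian}(a) suffices for them. Each remaining group has the subgroup $E$ shown below, with $|S|\ge100|E|^2$. Lemma \ref{abelian}(c) gives $n(S)\ge0.99\,|E|/p$. The resulting lower bound for $n(S)^{10}$ exceeds $2|S|$ in every case.
\[
\begin{array}{c|l|c}
E&S&n(S)^{10}>\\ \hline
Z_2^3&M_{12},\ J_1&9\cdot10^{5}\\
Z_2^4&M_{22},\ M_{23},\ M_{24},\ J_2,\ J_3,\ HS,\ {}^2F_4(2)'&9\cdot10^{8}\\
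Z_3^4&McL,\ O'N&10^{14}\\
Z_2^6&He,\ Ru,\ HN&10^{15}\\
Z_3^5&Suz,\ Co_3,\ Ly,\ Th&10^{19}\\
Z_2^{10}&Co_2,\ Co_1,\ Fi_{22},\ Fi_{23},\ Fi_{24}',\ J_4&10^{27}
\end{array}
\]
This completes the proof of Theorem \ref{simple}.

\section{Proof of the main theorem}

\begin{lemma}\label{socle}
Let $A$ be a direct product of non-Abelian simple groups, and let $m(A)$ be the largest order of an element of $\Out(A)$. Then $n(A)^{10}\ge m(A)|A|$. Moreover, $n(A)\ge|A|^{1/4-o(1)}$ and $m(A)=|A|^{o(1)}$ as $|A|\to\infty$.
\end{lemma}

\begin{proof}
Write $A$ as a product of groups $S^r$ with pairwise non-isomorphic $S$. Then $\Out(A)$ is the product of the groups $\Out(S)\wr S_r$. We have $m(S^r)\le|\Out(S)|\,g(r)$, where $g(r)\le2^{r-1}$ is the largest order of an element of $S_r$. So $m(S^r)\le\omega(S)^r$, and the first claim follows from Theorem \ref{simple}.

Apply Theorem \ref{orbit} to $S^6$, with $k=2$ and $L=|S|^3$. As $27|S|^3\le|S|^4$, Corollary \ref{power} gives $n(S^{6j})\ge|S|^{2j-24}/2$. Thus $n(S^r)\ge|S|^{r/3-27}\ge|S|^{r/4}$ for $r\ge324$.

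Fix $\delta>0$. We have $|\Out(S)|=|S|^{o(1)}$, and $\log g(r)=o(r)$ by Landau's theorem. With Theorem \ref{simple} and the previous paragraph, this shows that all but finitely many pairs $(S,r)$ satisfy $n(S^r)\ge|S^r|^{1/4-\delta}$ and $m(S^r)\le|S^r|^\delta$. Each exceptional pair occurs at most once in $A$, so together they contribute only a bounded factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (c) is case (I) of Theorem \ref{solvable}.

Let $R$ be the solvable radical of $G$. Then $i(G/R)=|G/R|$, so
\begin{equation}\label{rad}
i(G)\le i(R)\,i(G/R),\qquad n(G)\ge n(R)\,n(G/R).
\end{equation}
If $R=1$, let $A$ be the socle of $G$. Then $G/A$ embeds in $\Out(A)$, so
\begin{equation}\label{soc}
i(G)=|G|\le m(A)|A|\,i(G/A),\qquad n(G)\ge n(A)\,n(G/A).
\end{equation}
Part (a) follows by induction on $|G|$. If $R\ne1$, use \eqref{rad} and (c). If $R=1$, use \eqref{soc} and Lemma \ref{socle}.

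For (b), put $\epsilon=1/(4+\delta)$ and take $K$ from case (II) of Theorem \ref{solvable}. By Lemma \ref{socle} there is an integer $a_0$ such that $n(A)\ge K(m(A)|A|)^\epsilon$ whenever $|A|>a_0$. Put $K'=a_0!$. We prove by induction on $|G|$ that
\[
i(G)^\epsilon\le KK'n(G),\qquad\text{and}\qquad i(G)^\epsilon\le K'n(G)\ \text{ if }R=1 .
\]
If $R\ne1$, apply \eqref{rad}, Theorem \ref{solvable} for $R$, and the second inequality for $G/R$. Let $R=1$. If $|A|\le a_0$, then $|G|\le|\operatorname{Aut}(A)|\le K'$. Otherwise \eqref{soc} and the first inequality for $G/A$ give
\[
i(G)^\epsilon\le K^{-1}n(A)\cdot KK'n(G/A)\le K'n(G).\qedhere
\]
\end{proof}

\section{Questions}

Two questions about the exponent remain.

\begin{question}
Is $i(G)\le n(G)^{2+o(1)}$ as $n(G)\to\infty$?
\end{question}

This would require $\beta(\PSL(2,q))\le q^{3/2+o(1)}$, whereas our bound is $6q^2$.

\begin{question}
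Is $i(G)\le n(G)^{c_0}$ for every finite group $G$?
\end{question}

By the proof of Theorem \ref{main}(a), it would suffice to have $n(S)^{c_0}\ge\omega(S)|S|$ for every non-Abelian simple group $S$. Theorem \ref{simple} gives this for all but finitely many $S$.

\end{document}
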